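\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\gapT}{\mathsf{gap}_{\mathsf{T}}}
\newcommand{\gapNT}{\mathsf{gap}_{\mathsf{NT}}}
\newcommand{\bset}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\title{Tight Welfare Bounds for Item Pricing in the Tollbooth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tollbooth problem a seller posts prices on the $m$ edges of a graph, and $n$ buyers, each of whom wants one fixed path, arrive in adversarial order. Tan, Teng and Zhao studied the ratio between the optimal welfare and the welfare that the best prices can guarantee. They proved a lower bound of $\Omega(m^{1/8})$, against a known upper bound of $O(\sqrt m)$. We show that the answer is $\Theta(\sqrt m)$, already on series-parallel graphs. On grids we raise their lower bound from $\Omega(m^{1/20})$ to $\Omega(\sqrt m/\log m)$.

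We also determine how the ratio depends on the number of buyers and on the supply. For every $n\ge m$ it is $\min\{\sqrt m,(m\log n)^{1/3}\}$ up to a factor of $O(\log^{1/3}m)$. If the seller has $c$ copies of every edge, for a constant $c$, it is $\Theta(m^{1/(c+1)})$. The lower bounds allow the seller to break ties, and the upper bounds allow the buyers to do so.
\end{abstract}

\section{Introduction}

Posting a price on each item is among the simplest ways to run a combinatorial auction. Buyers come one after another and take what they want from the remaining stock. When items are complements this can waste a great deal of welfare, even if the seller knows every valuation, because one early purchase can spoil the bundles of many later buyers. For $m$ items and \emph{single-minded} buyers, who want one bundle each, the loss is a factor of $\Theta(\sqrt m)$ in the worst case~\cite{CS,FGL}.

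In the \emph{tollbooth problem} of Guruswami et al.~\cite{GHK}, the items are the edges of a graph and the bundles are paths. Tan, Teng and Zhao~\cite{TTZ} investigated how much this structure helps. Their measure is the \emph{competitive ratio}: the optimal welfare, divided by the largest welfare that some prices guarantee for all arrival orders. It depends on who has the \emph{tie-breaking power}, that is, who decides whether a buyer with zero utility buys. When the buyers decide, they showed that the ratio is $3/2$ on paths and $O(1)$ on trees. For general graphs, for grids and for a seller with extra supply, their bounds were a polynomial factor apart.

There is a reason to hope that paths are easier than arbitrary bundles. In the hard instance of~\cite{FGL}, the optimum serves a single buyer. In a graph, the seller can close every edge outside that buyer's path and recover a constant fraction of her value. We show that this advantage disappears in the worst case, unless the number of buyers is limited.

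\subsection{Our Results and Techniques}

The following table compares our bounds with those of~\cite{TTZ}, which to our knowledge were the best available. In the last two rows $c$ is a constant.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{TTZ} & this paper\\ \hline
general graphs, lower bound & $\Omega(m^{1/8})$ & $\Omega(\sqrt m)$\\
grids, lower bound & $\Omega(m^{1/20})$ & $\Omega(\sqrt m/\log m)$\\
$n$ buyers, upper bound & $O(m^{0.4}\log^2m\log n)$ & $O((m\log n)^{1/3})$\\
$c$ copies, lower bound & $\Omega(m^{1/(2c+6)})$ & $\Omega(m^{1/(c+1)})$\\
$c$ copies, upper bound & $O(m^{1/c})$ & $O(m^{1/(c+1)})$\\ \hline
\end{tabular}
\end{center}

\paragraph{Competitive Ratio for General Graphs.}
Our main result determines the ratio up to a constant factor (Theorems~\ref{thm:main} and~\ref{thm:upper}).

\begin{result}
The largest competitive ratio of a tollbooth instance with $m$ edges is $\Theta(\sqrt m)$, whoever has the tie-breaking power. The lower bound holds on series-parallel graphs.
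\end{result}

We keep the graph family of~\cite{TTZ}, which consists of $k$ parallel lanes, and change the buyers. In~\cite{TTZ} the demand paths are random, and they must be long in order to intersect. Our buyers follow one lane and make short detours into other lanes, and each detour raises the value by $1/k$. If a lane is still of use to the seller, some detour into it costs less than $1/k$. Any affordable path can therefore be extended to an affordable path that blocks all the others. Lanes of length $O(k)$ suffice for this.

\paragraph{Competitive Ratio for Grids.}
Bounded degree helps the seller by at most a logarithmic factor (Theorem~\ref{thm:grid}).

\begin{result}
The square grid with $m$ edges has an instance of competitive ratio $\Omega(\sqrt m/\log m)$.
\end{result}

Here two lanes meet only a constant number of times, so a cheap detour cannot be found by averaging. We use a parity constraint instead. It ensures that, of any two lanes, one can block the other at no extra cost. The prices thus define a tournament on the lanes, and the adversary sells to a small dominating set.

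\paragraph{Dependence on the Number of Buyers.}
The two instances above have exponentially many buyers. This is necessary, and we find the trade-off (Theorems~\ref{thm:upper} and~\ref{thm:few}).

\begin{result}
For $n\ge m$, the largest competitive ratio of an instance with at most $m$ edges and at most $n$ buyers is
\[
O\bigl(\min\{\sqrt m,\ (m\log n)^{1/3}\}\bigr)
\quad\text{and}\quad
\Omega\bigl(\min\{\sqrt m,\ (m\log n/\log m)^{1/3}\}\bigr).
\]
\end{result}

In particular, the exponent is $1/3$ for polynomially many buyers. The upper bound combines the random sampling step of~\cite{TTZ} with dual prices that exclude all buyers of small value.

\paragraph{Resource Augmentation.}
Finally, we let the seller offer $c$ copies of each edge, while the benchmark still has one (Theorems~\ref{thm:upper} and~\ref{thm:copies}).

\begin{result}
For every constant $c\ge1$, the largest competitive ratio with $c$ copies is $\Theta(m^{1/(c+1)})$. The lower bound holds on series-parallel graphs, and the upper bound holds for arbitrary single-minded buyers.
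\end{result}

\subsection{Other Related Work}

\paragraph{Pricing with known valuations.}
Most work on the tollbooth problem concerns revenue; see~\cite{GHK,GS} and the references in~\cite{TTZ}. Cheung and Swamy~\cite{CS} take prices from the dual of the packing linear program, as we do in Section~\ref{sec:upper}. Feldman, Gravin and Lucier~\cite{FGL} derive the $O(\sqrt m)$ welfare bound from that work and show that it is tight for arbitrary bundles. For arbitrary bundles and $c$ copies, \cite{TTZ} gives a lower bound of $\Omega(m^{1/(c+1)}/c)$, which our upper bound matches for constant $c$.

\paragraph{Pricing with unknown valuations.}
Prices that grow geometrically with the number of copies sold are a standard tool in online allocation~\cite{AAP,BGN,KV}, and Lemma~\ref{lem:small} is an instance of this method. In the Bayesian setting, Correa et al.~\cite{CCF} obtain the tight ratio $d+1$ for bundles of size at most $d$. Fotakis, Platanos and Tolias~\cite{FPT} obtain the ratio $O(m^{1/(c+1)})$ with $c$ copies by pricing \emph{bundles}, which does not imply a bound for item prices. Huang~\cite{Hua} studies copy-dependent prices for unit-demand buyers.

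\paragraph{Combinatorial ingredients.}
Forcing two sets to meet by giving each a full row and an element of the other rows is familiar from grid quorum systems~\cite{Mae}. Our layout of pairwise crossing lanes in a grid follows the integrality gap example of Garg, Vazirani and Yannakakis~\cite{GVY}. The halving argument for dominating a tournament is classical~\cite{Erd}.

\subsection{Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:general} treats general graphs, grids and the number of buyers, and Section~\ref{sec:copies} treats resource augmentation. Section~\ref{sec:future} lists the remaining gaps. Two proofs are deferred to Appendix~\ref{app}.

\section{Our Model}\label{sec:model}

We use the model of~\cite{TTZ}. An instance consists of an undirected graph with $m$ edges and a set of $n$ buyers. Buyer $B$ has a nonempty simple path $Q_B$ and a value $v_B>0$, both known to the seller. We write $\opt$ for the largest total value of a set of buyers with edge-disjoint paths. Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

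The seller has $c$ copies of each edge, where $c=1$ unless stated otherwise. The definition of $\opt$ does not depend on $c$. For each edge $e$ the seller fixes prices $0\le p^1(e)\le\dots\le p^c(e)\le\infty$. The \emph{current price} $p(e)$ is the price of the first unsold copy, or $\infty$ if no copy is left. Current prices never decrease.

The \emph{utility} of $B$ is $v_B-p(Q_B)$, where $p(Q)=\sum_{e\in Q}p(e)$. We call $B$ \emph{affordable} if her utility is nonnegative. Each buyer arrives once. If her utility is then positive she is \emph{served}, and takes one copy of each edge of $Q_B$. If it is negative she leaves, and if it is zero there is a tie. The welfare is the total value of the served buyers.

The \emph{worst-case welfare} of a choice of prices is the minimum welfare over all arrival orders. The competitive ratio of the instance is $\opt$ divided by the largest worst-case welfare. We denote it by $\gapT$ if, for each order, ties are broken to maximize the welfare, and by $\gapNT$ if they are broken to minimize it. Clearly $\gapT\le\gapNT$. We bound $\gapT$ from below and $\gapNT$ from above.

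\section{Competitive Ratio for General Graphs}\label{sec:general}

We begin with the lower bounds for series-parallel graphs and grids. We then prove the upper bounds and show that their dependence on $n$ is nearly optimal.

\subsection{Lower Bound for General Graphs}

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is an instance on a series-parallel graph with fewer than $96k^2$ edges such that $\gapT\ge k/2$.
\end{theorem}

We first list the properties that the buyers should have. We state them for any $c$, since they will be used in two further constructions.

\begin{definition}\label{def:system}
Let $\bset$ be a set of buyers, and let a finite set of \emph{owners} be partitioned into \emph{groups}. Suppose that each $B\in\bset$ has an owner $o(B)$ and a set $T(B)$ of \emph{targets}, which are other owners in the group of $o(B)$. An owner is \emph{alive} at given prices if it owns an affordable buyer of $\bset$. We call $\bset$ a \emph{$c$-blocking system} if the following hold.
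\begin{enumerate}
\item[(P1)] The paths of any $c+1$ buyers with the same owner have a common edge.
\item[(P2)] If $B_1,\dots,B_c$ have distinct owners and all target $o(B)$, then the paths of $B_1,\dots,B_c,B$ have a common edge.
\item[(P3)] Fix any price vector. Let $B$ be affordable, and let $j\notin T(B)\cup\{o(B)\}$ be an alive owner in the group of $o(B)$. Then some buyer with owner $o(B)$ and target set $T(B)\cup\{j\}$ has strictly larger utility than $B$.
\end{enumerate}
\end{definition}

We say that an owner is served once one of its buyers is served.

\begin{lemma}\label{lem:system}
Suppose that an instance with $c$ copies contains a $c$-blocking system $\bset$. For any prices there is a sequence of buyers of $\bset$, each with positive utility on arrival, such that:
\begin{enumerate}
\item[(a)] after the sequence, no buyer of $\bset$ with an unserved owner has positive utility;
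\item[(b)] in every order that begins with the sequence, at most $c^2$ buyers of $\bset$ are served in each group, however ties are broken.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an affordable buyer $B\in\bset$ \emph{saturated} if she targets every alive owner of her group other than $o(B)$. Repeated use of (P3) turns an affordable unsaturated buyer into a saturated buyer with the same owner and positive utility.

As long as some saturated buyer with an unserved owner has positive utility at the current prices, let her arrive next. Let $p^\circ$ be the current prices when this process stops. At $p^\circ$, every affordable buyer with an unserved owner is saturated and has zero utility. This proves (a).

Now complete the order and break ties arbitrarily. Suppose that $c+1$ owners of one group are served, and let $B_1,\dots,B_{c+1}$ be their first served buyers, in order of arrival. Fix $r\le c$. If $B_r$ belongs to the sequence, she was saturated on arrival, and $B_{c+1}$ was affordable at that time because prices never decrease. Otherwise $B_r$ and $B_{c+1}$ were both affordable at $p^\circ$, when $o(B_r)$ was unserved, so $B_r$ was saturated at $p^\circ$. In either case $B_r$ targets $o(B_{c+1})$. By (P2) some edge is sold $c+1$ times, which is impossible. Thus at most $c$ owners are served in each group, and by (P1) each has at most $c$ served buyers.
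\end{proof}

Each owner will have a lane, and its buyers will never leave that lane in a set of places called its \emph{core}. We take the cores from the Hadamard code.

\begin{lemma}\label{lem:cores}
For every $d\ge1$ there are an integer $b<48d$ and nonempty sets $C_1,\dots,C_d\subseteq[b]$ such that $|C_j\setminus(C_i\cup C_{i'})|\ge3d$ whenever $j\notin\{i,i'\}$. Here $i=i'$ is allowed.
\end{lemma}

\begin{proof}
Choose $b=2^r$ with $24d\le b<48d$, and identify $[b]$ with $\F_2^r$. Choose distinct $x_1,\dots,x_d\in\F_2^r$ with first coordinate $1$, and put $C_i=\{y:\langle x_i,y\rangle=1\}$. Any set of at most three of these vectors is linearly independent, so the set in question has at least $b/8$ elements.
\end{proof}

Let $H_{k,b}$ be the series-parallel graph obtained from a path with $b$ edges by replacing each edge with $k$ parallel paths of length two, as in~\cite{TTZ}. We call each such bundle a \emph{layer}. \emph{Lane} $i$ is the end-to-end path that takes the $i$-th option in every layer. Any choice of one lane per layer gives a simple path.

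\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:cores} with $d=k$. The graph $H_{k,b}$ has $2kb<96k^2$ edges. The owners are the $k$ lanes, and they form one group. There is a buyer for every choice of an owner $i$, a target set $T\subseteq[k]\setminus\{i\}$, and distinct layers $y_j\in C_j\setminus C_i$ for $j\in T$. Her path uses lane $j$ in layer $y_j$ and lane $i$ in all other layers. Her value is $1+|T|/k<2$. The buyers without targets show that $\opt\ge k$.

Every buyer owned by $j$ uses lane $j$ in all layers of $C_j$. This gives (P1) and (P2) for $c=1$.

For (P3), let $B$ be an affordable buyer with owner $i$, and let $j\notin T(B)\cup\{i\}$ be alive. Since $j$ owns an affordable buyer, the total price of lane $j$ over the layers of $C_j$ is less than $2$. At least $3k-|T(B)|\ge2k$ layers of $C_j\setminus C_i$ are not assigned to a target of $B$. In one of them, lane $j$ costs less than $1/k$. Choosing this layer as $y_j$ raises the price by less than $1/k$ and the value by exactly $1/k$.

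The buyers therefore form a $1$-blocking system. By Lemma~\ref{lem:system}, for any prices there is an order in which at most one buyer is served, and then the welfare is less than $2$.
\end{proof}

\subsection{Lower Bound for Grids}

\begin{theorem}\label{thm:grid}
For every $k\ge2$ there is an instance on the $5k\times5k$ grid with
\[
\gapT\ge\frac{k}{2\log(2k+2)}.
\]
Hence the square grid with $m$ edges has an instance with $\gapT=\Omega(\sqrt m/\log m)$.
\end{theorem}

\begin{proof}
\textbf{The lanes.}
Divide the grid into $k^2$ boxes of $5\times5$ vertices, each with local coordinates $\{0,\dots,4\}^2$. Box $(i,j)$ lies in column $i$ and row $j$. The \emph{horizontal traversal} of a box is
\[
(0,1),\,(1,1),\,(2,1),\,(2,2),\,(3,2),\,(3,3),\,(4,3),\,(4,2),\,(4,1).
\]
The \emph{vertical traversal} is obtained by exchanging the two coordinates. The two traversals are edge-disjoint and meet exactly at $(1,1)$, $(2,2)$ and $(3,3)$. For $r\in\{1,2\}$, they pass from $(r,r)$ to $(r+1,r+1)$ along opposite halves of a unit square, which we call square $r$.

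Lane $j$ traverses the boxes $(1,j),\dots,(j-1,j)$ horizontally. It crosses box $(j,j)$ along $(0,1),(1,1),(1,2),(1,3),(1,4)$, and then traverses the boxes $(j,j+1),\dots,(j,k)$ vertically. The $k$ lanes are edge-disjoint paths. For $i<j$, box $(i,j)$ is used by lanes $i$ and $j$ only.

\textbf{The buyers.}
A buyer with owner $i$ is specified by a set $X_j$ for each $j\ne i$, where
\[
X_j\in\{\emptyset,\{1,2\}\}\quad\text{if }i<j,
\qquad
X_j\in\{\emptyset,\{1\},\{2\}\}\quad\text{if }i>j.
\]
She follows lane $i$, except that in the box shared with lane $j$ she takes lane $j$'s half of each square in $X_j$. This is a simple path. Her target set is $T=\{j:X_j\ne\emptyset\}$, and her value is $1+|T|/k<2$. We include all such buyers, so $\opt\ge k$.

Two buyers with the same owner $i$ share an edge in box $(i,i)$. Next, a buyer of $i$ who targets $j$ shares an edge with every buyer of $j$. Indeed, the two buyers choose different sets in their common box, because $\emptyset$ is the only option open to both. In some square exactly one of them switches, and there they use the same half.

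\textbf{The tournament.}
Fix the prices. As all values are less than $2$, we may replace infinite posted prices by $2$. For $i<j$, let $\Delta_r$ be the price of lane $j$'s half of square $r$ in box $(i,j)$, minus the price of lane $i$'s half.
\begin{itemize}
\item If $\Delta_1+\Delta_2\le0$, draw the arc $i\to j$. A buyer of $i$ can change $X_j$ from $\emptyset$ to $\{1,2\}$ without paying more.
\item Otherwise some $\Delta_r$ is positive, and we draw the arc $j\to i$. A buyer of $j$ can change $X_i$ from $\emptyset$ to $\{r\}$ without paying more.
\end{itemize}
Nothing in this box is sold while $i$ and $j$ are both unserved. Since a new target raises the value, we obtain the following.
\begin{quote}
$(*)$ If $i\to j$ and both owners are unserved, then an affordable buyer of $i$ who does not target $j$ can add $j$ as a target and strictly increase her utility.
\end{quote}

\textbf{The order.}
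Let $A$ be the set of owners that currently have a buyer with positive utility. All of them are unserved. While $A\neq\emptyset$, choose $i\in A$ with at least $(|A|-1)/2$ out-neighbors in $A$. By $(*)$, some buyer of $i$ with positive utility targets all these out-neighbors. Let her arrive next. Her purchase removes $i$ and these out-neighbors from $A$, and no owner ever enters $A$. Each round thus at least halves $|A|+1$, and $A$ is empty after at most $\log(k+1)$ purchases.

Now consider two affordable buyers with different owners $i\to j$. Both owners are unserved. By $(*)$ the buyer of $i$ already targets $j$, since otherwise $i$ would belong to $A$. So any two affordable buyers share an edge, and at most one more buyer is served, whatever the remaining order and the tie-breaking. The welfare is at most $2(\log(k+1)+1)$.
\end{proof}

\subsection{Upper Bound for General Graphs}\label{sec:upper}

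We prove the upper bounds for every number of copies, which takes no extra work.

\begin{theorem}\label{thm:upper}
Suppose that the seller has $c\ge1$ copies of each item.
\begin{enumerate}
\item[(i)] Every instance satisfies $\gapNT\le2m^{1/(c+1)}$, even if the buyers demand arbitrary nonempty sets of items.
\item[(ii)] Every tollbooth instance satisfies $\gapNT\le16\,(m\log(2n))^{1/(c+2)}$.
\end{enumerate}
\end{theorem}

For $c=1$, part (i) is the known $O(\sqrt m)$ bound. Throughout this subsection, $W$ is the largest worst-case welfare when ties are broken against the seller. For $\theta>0$, let $\lp(\theta)$ be the fractional optimum of the buyers of value at most $\theta$:
\[
\lp(\theta)=\max\Bigl\{\sum_{B:\,v_B\le\theta}v_By_B\ :\ y\ge0,\ \sum_{B:\,e\in Q_B}y_B\le1\text{ for all }e\Bigr\}.
\]
The next two statements show that the seller can earn a large welfare if $\lp(\theta)$ is large, and can exclude these buyers cheaply if it is small.

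\begin{lemma}\label{lem:small}
For all $\theta>0$ and $r\ge1$, we have $\lp(\theta)\le rW+m\theta/r^c$.
\end{lemma}

\begin{proof}
Put $p_0=\theta/r^c$ and price the $t$-th copy of each item at $p_0r^{t-1}$. Consider a worst run under these prices. Its welfare is at most $W$, and so is its revenue. If $s_e$ copies of $e$ are sold, put $z(e)=p_0r^{s_e}$. This equals $p_0$ plus $r-1$ times the revenue from $e$, so $\sum_ez(e)\le mp_0+(r-1)W$.

Let $B$ be an unserved buyer with $v_B\le\theta$. When she arrived, either some $e\in Q_B$ was sold out, so that $z(e)=\theta$, or all of $Q_B$ was available at a price of at least $v_B$. In both cases $z(Q_B)\ge v_B$. For any feasible $y$, the unserved buyers therefore contribute at most $\sum_ez(e)$ to the objective. The served buyers contribute at most $W$, as $y_B\le1$. Adding the two bounds proves the lemma.
\end{proof}

\begin{observation}\label{obs:dual}
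If $\lp(\theta)<M$, then there is a price vector of total less than $M$ at which no buyer of value at most $\theta$ is affordable.
\end{observation}

\begin{proof}
An optimal dual solution $z\ge0$ has total $\lp(\theta)$ and satisfies $z(Q_B)\ge v_B$ for all these buyers. Add a sufficiently small positive amount to every coordinate.
\end{proof}

The graph enters only through the following lemma. It follows, with a better constant, from the theorem for paths in~\cite{TTZ}. For completeness, Appendix~\ref{app:path} gives a short proof.

\begin{lemma}\label{lem:path}
In a tollbooth instance, every buyer has value at most $4W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $V=\opt$. Whenever we use Observation~\ref{obs:dual}, we offer only the first copy of each item.

(i) Let $r=m^{1/(c+1)}$ and $\theta=V/(2r)$, so that $m\theta/r^c=V/2$. If $\lp(\theta)\ge V$, then Lemma~\ref{lem:small} gives $W\ge V/(2r)$. Otherwise use Observation~\ref{obs:dual} with $M=V$. Some buyer of an optimal allocation has positive utility at these prices, so somebody is served in every run. That buyer has value more than $\theta$, and again $W\ge V/(2r)$.

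(ii) Let $d=\lfloor\log(2n)\rfloor$ and $r=V/(16W)$. We may assume $r\ge1$, and we must show $r^{c+2}\le md$.

As in~\cite{TTZ}, sample each path of an optimal allocation independently with probability $1/2$, and let $U$ be the set of edges of the sampled paths. By symmetry, the sample has value at least $V/2$ with probability at least $1/2$. A path that shares edges with more than $d$ optimal paths lies inside $U$ with probability at most $2^{-d-1}<1/(2n)$. We can therefore fix a sample of value at least $V/2$ such that every demand path inside $U$ shares edges with at most $d$ sampled paths.

Let $\theta=Vr^c/(16m)$. Lemma~\ref{lem:small} gives $\lp(\theta)\le V/8$. Take the prices of Observation~\ref{obs:dual} with $M=V/4$, and raise the prices outside $U$ to $\infty$. The sampled buyers with nonpositive utility have total value less than $V/4$, so those with positive utility have total value at least $V/4$.

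In any run, each of the latter shares an edge with a served buyer, possibly herself. By Lemma~\ref{lem:path}, one served buyer accounts in this way for value at most $4dW$. Hence at least $V/(16dW)=r/d$ buyers are served, each of value more than $\theta$. Since $V=16Wr$, we get
\[
W\ge\frac{r\theta}{d}=\frac{Vr^{c+1}}{16md}=\frac{Wr^{c+2}}{md}.\qedhere
\]
\end{proof}

\subsection{Lower Bound for a Given Number of Buyers}

For $c=1$, Theorem~\ref{thm:upper} is tight up to a factor of $O(\log^{1/3}m)$ for every $n\ge m$.

\begin{theorem}\label{thm:few}
For all sufficiently large $m$ and all $n\ge m$, there is a tollbooth instance with at most $m$ edges and at most $n$ buyers such that
\[
\gapT=\Omega\bigl(\min\{\sqrt m,\ (m\log n/\log m)^{1/3}\}\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:few}. To keep the number of buyers small, we split the lanes into $g$ groups of size about $\log n/\log m$ and allow targets only inside a group. One buyer per group may then be served, so these buyers must have value $O(1/g)$. We achieve this by letting each of them use only an $O(1/g)$ fraction of her lane.

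\section{Resource Augmentation}\label{sec:copies}

We now show that Theorem~\ref{thm:upper}(i) is tight for the tollbooth problem, for every constant $c$.

\begin{theorem}\label{thm:copies}
Let $c\ge1$ and $m\ge192^{c+1}$. There is an instance on a series-parallel graph with at most $m$ edges in which a seller with $c$ copies of every edge has
\[
\gapT\ge\frac{m^{1/(c+1)}}{384\,c^2}.
\]
\end{theorem}

A detour will now consist of many layers, chosen so that $c$ detours into the same lane from different owners always meet. Polynomial interpolation provides such sets. The meeting layer must also lie in the core of the target and outside the cores of the $c$ owners. To arrange this with only $O_c(k^c)$ layers, we place the lanes at the leaves of a binary tree and use smaller fields for lanes that are closer in the tree.

\begin{proof}
Let $k=2^h$ be the largest power of two with $(96k)^{c+1}\le m$. Then $k\ge2$ and $k\ge m^{1/(c+1)}/192$. Index the lanes by $\{0,1\}^h$. For $i\ne j$, let $\ell(i,j)\in[h]$ be the first coordinate in which $i$ and $j$ differ. For fixed $j$ and $\ell$, there are $k_\ell=2^{h-\ell}$ lanes $i$ with $\ell(i,j)=\ell$. They are distinguished by the integer $x_\ell(i)\in\{0,\dots,k_\ell-1\}$ formed by the last $h-\ell$ bits of $i$. Put
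\[
\delta_\ell=\frac1{\ell(\ell+1)k_\ell},
\]
and choose a prime $q_\ell$ with $3/\delta_\ell\le q_\ell\le6/\delta_\ell$. Then
\[
\sum_\ell k_\ell\delta_\ell<1
\qquad\text{and}\qquad
\sum_\ell q_\ell\le6k\sum_{\ell\ge1}\ell(\ell+1)2^{-\ell}=48k.
\]

\textbf{The layers.}
A layer is indexed by the following data: a set $I\subseteq[h]$, positive integers $(c_\ell)_{\ell\in I}$ with sum $c$, and for each $\ell\in I$ a bit $\beta_\ell$ and a polynomial $f_\ell$ over $\F_{q_\ell}$ of degree less than $c_\ell$. The number $b$ of layers is at most $(2\sum_\ell q_\ell)^c\le(96k)^c$. Our graph is $H_{k,b}$, which has $2kb\le m$ edges.

The core $C_j$ is the nonempty set of layers with $\beta_\ell=j_\ell$ for all $\ell\in I$. For $i\ne j$, $\ell=\ell(i,j)$ and $s\in\F_{q_\ell}$, let $D(i,j,s)$ be the set of layers in $C_j$ with $\ell\in I$ and $f_\ell(x_\ell(i))=s$. These sets have three properties.
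\begin{enumerate}
\item $D(i,j,s)\subseteq C_j\setminus C_i$. Indeed, its layers have $\beta_\ell=j_\ell\ne i_\ell$.
\item $D(i,j,s)$ and $D(i,j',s')$ are disjoint unless $\ell(i,j)=\ell(i,j')$ and $s=s'$. Indeed, in a layer of $D(i,j,s)$, the number $\ell(i,j)$ is the least $\ell\in I$ with $\beta_\ell\ne i_\ell$. So $i$ and the layer determine $\ell(i,j)$, and then also $s$.
\item If $i_1,\dots,i_c,j$ are distinct, then any sets $D(i_1,j,s_1),\dots,D(i_c,j,s_c)$ have a common layer. To find it, let $c_\ell$ be the number of indices $r$ with $\ell(i_r,j)=\ell$, let $I=\{\ell:c_\ell>0\}$, and let $\beta_\ell=j_\ell$. For each $\ell\in I$ the corresponding $c_\ell$ points $x_\ell(i_r)$ are distinct in $\F_{q_\ell}$. Choose $f_\ell$ to take the values $s_r$ at these points.
\end{enumerate}

\textbf{The buyers.}
There is a buyer for every choice of an owner $i$, a set $T$ of other lanes, and elements $s_j\in\F_{q_{\ell(i,j)}}$ for $j\in T$ such that the pairs $(\ell(i,j),s_j)$ are distinct. She uses lane $j$ in the layers of $D(i,j,s_j)$ and lane $i$ elsewhere. This is well defined by Property~2. Her value is $1+\sum_{j\in T}\delta_{\ell(i,j)}<2$. As before, $\opt\ge k$.

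We check that the buyers form a $c$-blocking system with one group. By Property~1, every buyer of $j$ uses lane $j$ throughout $C_j$. This gives (P1), and together with Property~3 it gives (P2).

For (P3), let $B$ be an affordable buyer with owner $i$, let $j\notin T(B)\cup\{i\}$ be alive, and put $\ell=\ell(i,j)$. At least $q_\ell-k_\ell\ge2/\delta_\ell$ elements $s$ are still allowed as $s_j$. The corresponding sets $D(i,j,s)$ are disjoint subsets of $C_j$, and lane $j$ costs less than $2$ in total over $C_j$. So it costs less than $\delta_\ell$ over one of these sets. Adding that detour strictly increases the utility.

By Lemma~\ref{lem:system}, for any prices there is an order in which at most $c^2$ buyers are served. Hence $\gapT\ge k/(2c^2)$.
\end{proof}

\section{Future Work}\label{sec:future}

Two logarithmic gaps remain. On grids our bounds differ by a factor of $\log m$, which comes from dominating a tournament. For a given number of buyers they differ by up to $\log^{1/3}m$. We have also not determined the dependence on $n$ when $n<m$, or when $c\ge2$, where we have no lower bound matching Theorem~\ref{thm:upper}(ii) for polynomially many buyers. Finally, our results do not address the exact constant for trees when buyers break ties, which lies between $3/2$ and $7$ by~\cite{TTZ}.

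\begin{thebibliography}{GHK+05}
\small

\bibitem[AAP93]{AAP} B.~Awerbuch, Y.~Azar, and S.~Plotkin. Throughput-competitive on-line routing. In \emph{FOCS}, 1993.

\bibitem[BGN03]{BGN} Y.~Bartal, R.~Gonen, and N.~Nisan. Incentive compatible multi unit combinatorial auctions. In \emph{TARK}, 2003.

\bibitem[CCF+24]{CCF} J.~Correa, A.~Cristi, A.~Fielbaum, T.~Pollner, and S.~M. Weinberg. Optimal item pricing in online combinatorial auctions. \emph{Mathematical Programming}, pages 429--460, 2024.

\bibitem[CS08]{CS} M.~Cheung and C.~Swamy. Approximation algorithms for single-minded envy-free profit-maximization problems with limited supply. In \emph{FOCS}, 2008.

\bibitem[Erd63]{Erd} P.~Erd\H{o}s. On a problem in graph theory. \emph{The Mathematical Gazette}, 47:220--223, 1963.

\bibitem[FGL15]{FGL} M.~Feldman, N.~Gravin, and B.~Lucier. On welfare approximation and stable pricing. arXiv:1511.02399, 2015.

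\bibitem[FPT25]{FPT} D.~Fotakis, C.~Platanos, and T.~Tolias. Online resource allocation via static bundle pricing. arXiv:2512.16570, 2025.

\bibitem[GHK+05]{GHK} V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry. On profit-maximizing envy-free pricing. In \emph{SODA}, 2005.

\bibitem[GS17]{GS} I.~Gamzu and D.~Segev. A sublogarithmic approximation for tollbooth pricing on trees. \emph{Mathematics of Operations Research}, pages 377--388, 2017.

\bibitem[GVY97]{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica}, 18:3--20, 1997.

\bibitem[Hua26]{Hua} Z.~Huang. How many prices suffice? Pricing in multi-unit combinatorial prophet inequalities. arXiv:2611.35365, 2026.

\bibitem[KV12]{KV} P.~Krysta and B.~V\"ocking. Online mechanism design (randomized rounding on the fly). In \emph{ICALP}, 2012.

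\bibitem[Mae85]{Mae} M.~Maekawa. A $\sqrt N$ algorithm for mutual exclusion in decentralized systems. \emph{ACM Transactions on Computer Systems}, 3:145--159, 1985.

\bibitem[TTZ21]{TTZ} Z.~Tan, Y.~Teng, and M.~Zhao. Worst-case welfare of item pricing in the tollbooth problem. arXiv:2107.05690, 2021. Version of July 2022.

\end{thebibliography}

\appendix

\section{Missing Details from Section~\ref{sec:general}}\label{app}

\subsection{Proof of Lemma~\ref{lem:path}}\label{app:path}

Fix a buyer $B$, and consider only the buyers whose paths lie in $Q_B$. Among their edge-disjoint allocations of maximum value, choose one with the most buyers, and subject to that the fewest edges. Its value is at least $v_B$. Number its paths along $Q_B$, and keep the odd-numbered or the even-numbered ones, whichever have more value. Price all other edges of the graph, and all copies but the first, at $\infty$. Every affordable path then lies inside a single kept path.

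Let $P$ be a kept path, of value $w$. By the choice of the allocation, the buyers who demand proper subpaths of $P$ have optimal welfare $w'<w$. Their packing linear program has an interval matrix, which is totally unimodular, so its optimum is also $w'$. By duality there are prices on $P$, of total $w'$, at which none of these buyers has positive utility. Spread a further $(w-w')/2$ evenly over the edges of $P$.

Now only buyers who demand all of $P$ are affordable inside $P$, and the price of $P$ lies in $[w/2,w)$. One of them is therefore served in every run, and her value is at least $w/2$. Summing over the kept paths gives $W\ge v_B/4$. \qed

\subsection{Proof of Theorem~\ref{thm:few}}\label{app:few}

We use the following lemma.

\begin{lemma}\label{lem:few}
Let $q\ge5$ be a prime, let $d\ge1$ be an integer, and put $M=144q^3d^2$. There is an instance with at most $M$ edges, at most $M^d$ buyers, and $\gapT\ge(q-1)d/16$.
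\end{lemma}

To deduce the theorem, let $m\ge18000$ and put
\[
d=\min\bigl\{\lfloor\log n/\log m\rfloor,\ \lfloor\sqrt{m/18000}\rfloor\bigr\}\ge1.
\]
Then $X=(m/(144d^2))^{1/3}\ge5$. Let $q$ be the largest prime not exceeding $X$, so that $q\ge5$ and $q\ge X/2$. We have $M\le m$ and $M^d\le n$. The lemma gives $\gapT=\Omega(Xd)=\Omega((md)^{1/3})$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
\textbf{The graph.}
Put $g=(q-1)/2$, and take $b$ and $C_1,\dots,C_d$ from Lemma~\ref{lem:cores}. There are $k=gd$ lanes $\rho=(a,i)\in[g]\times[d]$, where $a$ is the group of $\rho$.

The vertices are the pairs $(t,z)$ with $0\le t\le3(q-1)b$ and $z\in\F_q$. We call $t$ the column. The steps from one column to the next are divided into $b$ consecutive \emph{positions}. Each position consists of a left, a middle and a right \emph{zone} of $q-1=2g$ steps each.

In position $y$, lane $(a,i)$ has \emph{slope} $2a-1$ if $y\in C_i$ and slope $2a$ otherwise. Thus lanes in different groups always have different slopes in $\F_q$. Lanes $(a,i)$ and $(a,j)$ have different slopes in the positions that lie in exactly one of $C_i$ and $C_j$.

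In each step, a lane of slope $\alpha$ has its own edge from $(t,z)$ to $(t+1,z+\alpha)$ for every $z$. The edges of a lane form $q$ vertex-disjoint paths from the first column to the last, which we call its \emph{strands}. We join them into one simple path by $q-1$ further edges of that lane, placed alternately in the last and the first column. Finally we subdivide every edge to make the graph simple, and we ignore this subdivision below. The number of edges is at most $2k\cdot3q^2b\le M$.

\textbf{Routes.}
For distinct lanes $\rho,\sigma$ and $s\in\F_q$ we define a path $R(\rho,\sigma,s)$, called a \emph{route of $\rho$}. It starts at $(0,s)$ and moves to the right along edges of $\rho$ until the last column, with one exception. The exception is the middle zone of each position in which the slope $\alpha$ of $\rho$ differs from the slope $\beta$ of $\sigma$.

Suppose that the route enters such a zone at $(t_0,z_0)$. Name the vertices of the zone
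\[
[x,w]=\bigl(t_0+x,\ z_0+\alpha x+(\beta-\alpha)(w+g)\bigr),\qquad 0\le x\le2g,\quad -g\le w\le g.
\]
An edge of $\rho$ joins $[x,w]$ to $[x+1,w]$, and an edge of $\sigma$ joins $[x,w]$ to $[x+1,w+1]$. The route crosses the zone in three passes:
\begin{align*}
&[0,-g],\ [1,-g],\ [2,-g+1],\ [3,-g+1],\ \dots,\ [2g-1,-1],\ [2g,0],\\
&[2g-1,0],\ [2g-2,0],\ \dots,\ [0,0],\\
&[1,1],\ [2,1],\ [3,2],\ [4,2],\ \dots,\ [2g-1,g],\ [2g,g].
\end{align*}
These vertices are distinct, so the route is a simple path. Within the zone, it contains the whole strand $w=0$ of $\rho$ and one edge of each other strand of $\rho$. Routes have three properties.

\begin{enumerate}
\item[(R1)] If $\rho$ and $\sigma$ have different slopes in position $y$, then $R(\rho,\sigma,s)$ shares an edge with every route of $\rho$ in the middle zone of $y$. Indeed, every route of $\rho$ contains a whole strand of $\rho$ in that zone.
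\item[(R2)] For any $\rho\ne\sigma$ and any prices, some $R(\rho,\sigma,s)$ costs at most $3(p(\rho)+p(\sigma))/q$. Indeed, these $q$ routes are translates of one another in the coordinate $z$, and each has at most three edges per step. So each edge of $\rho$ or $\sigma$ lies on at most three of them.
\item[(R3)] If $\rho$ and $\rho'$ have different slopes in position $y$, then any route $R$ of $\rho$ and any route $R'$ of $\rho'$ have a common vertex in the left zone of $y$, and also in the right zone. Indeed, there they are lines with different slopes over $\F_q$, and each zone has $q$ columns.
\end{enumerate}

In the situation of (R3), a \emph{detour along $R'$ in position $y$} replaces the part of $R$ between the two common vertices by the corresponding part of $R'$. The result moves only to the right in the two outer zones and agrees with $R'$ in the middle zone, so it is a simple path. It enters and leaves the position at the same vertices as $R$. Detours in different positions can therefore be made independently.

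\textbf{The buyers.}
Each lane is demanded by one \emph{lane buyer} of value $1$, so $\opt\ge k$. The other buyers form a set $\bset$, with one buyer for every choice of the following:
\begin{itemize}
\item an owner $\rho=(a,i)$ and a \emph{base route} $R(\rho,\sigma,s)$;
\item a set $T$ of other lanes in group $a$;
\item for each $\rho'=(a,j)\in T$, a route $R(\rho',\sigma',s')$ and a position in $C_j\setminus C_i$ in which $\rho'$ and $\sigma'$ have different slopes, with distinct positions for distinct targets.
\end{itemize}
Her path is the base route with a detour along each chosen route in its chosen position. Her value is $\frac7q(1+|T|/d)<14/q$. The total number of buyers is at most
\[
k+k(k-1)q\,(1+kqb)^{d-1}\le k^2q\,(1+kqb)^{d-1}\le M^d.
\]

We check that $\bset$ is a $1$-blocking system. A buyer owned by $\rho=(a,i)$ follows her base route $R(\rho,\sigma,s)$ in all positions of $C_i$. By Lemma~\ref{lem:cores}, the slopes of $\rho$ and $\sigma$ differ in one of these positions. So (R1) gives (P1). Applying (R1) in the position of a detour gives (P2).

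For (P3), let $B$ be an affordable buyer with owner $(a,i)$, and let $\rho'=(a,j)$ be another alive owner that she does not target. Take an affordable buyer of $\rho'$, with base route $R'=R(\rho',\sigma',s')$. The total price of $R'$ over the positions of $C_j$ is less than $14/q$. By Lemma~\ref{lem:cores}, the slopes of $\rho'$ and $\sigma'$ differ in at least $3d$ positions of $C_j\setminus C_i$. (If $\sigma'=(a,i')$, use the positions of $C_j\setminus(C_i\cup C_{i'})$. If $\sigma'$ is in another group, every position qualifies.) At least $2d$ of these positions hold no detour of $B$, and in one of them $R'$ costs less than $7/(qd)$. A detour there strictly increases the utility.

\textbf{The order.}
Fix any prices, and begin with the sequence of Lemma~\ref{lem:system}. After it, no buyer of $\bset$ has positive utility. For unserved owners this is part (a), and for served owners it follows from (P1).

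If two lane buyers were still affordable, then by (R2) some route would cost at most $6/q$. The buyer with this base route and no targets would have positive utility, a contradiction. Hence at most one lane buyer is ever served. By part (b), at most $g$ buyers of $\bset$ are served. The welfare is at most $1+14g/q<8$, so $\gapT\ge k/8=(q-1)d/16$.
\end{proof}

\end{document}
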